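\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}

\title{Generic Morse--Smale dynamics in Huygens and Kuramoto networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider identical phase oscillators on a connected weighted graph, with one
odd interaction law shared by all edges, in discrete and in continuous time.
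Our main result is a combinatorial criterion for generic structural stability:
if no nontrivial subspace of phase differences is invariant for all laws, then
the reduced dynamics is Morse--Smale for almost every law, and for an open and
dense set of laws. No smallness of the interaction strength is needed beyond
the spectral bound that guarantees invertibility. The proof shows that, for
almost every law, the contributions of different edges to the Melnikov
functional of a connecting orbit cannot cancel. The criterion is met by every
connected graph with generic weights and by almost every graph with unit
weights. Trees behave in the opposite way: almost every unit-weight tree has a
non-transverse connecting orbit, for the sine law and for every law close to it.
\end{abstract}

\section{Introduction}

Identical oscillators that interact in pairs through an odd function of their
phase difference form a gradient system on a torus. In continuous time this
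class contains the Kuramoto model and its versions with higher harmonics
\cite{Kuramoto,DB,ABB}. In discrete time it contains the models of Huygens
synchronisation \cite{OM,BO,BDO}. The interaction law of a physical network is
known only approximately, so one wants to know whether the global phase
portrait survives small changes of the model. The Morse--Smale property
guarantees that it does \cite{PS}.

This property has been established for few networks. Buescu and Oliveira
\cite{BO} treated three oscillators. Buescu, D'Aniello and Oliveira \cite{BDO}
proved it for sinusoidal maps with a diagonally dominant edge matrix. Their
criterion covers unit-weight paths, paths with concave weights, the three-leaf
star and small perturbations of these. They also found a family of trees on
which transversality fails, and left generic weights open even for trees. For
the all-to-all Kuramoto flow, see \cite{DFL,BMPRS}. On other graphs the
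equilibria need not even be isolated \cite{Sclosa}.

General genericity theorems do not decide the matter. Smale's theorem on
gradient fields \cite{Smale} uses perturbations supported in small balls of the
phase space, which destroy the network structure. Joly's results on coupled
cell networks \cite{Joly} let each cell depend on its inputs in an arbitrary
way. Here the only freedom is one function of one variable. A change of that
function acts on every edge, at every time at which the edge takes the relevant
value, and these effects may cancel.

Our main result is that such cancellation requires a combinatorial degeneracy
of the network. Call a subspace of phase differences \emph{balanced} if it is
invariant for all odd laws, and call the network \emph{irreducible} if it has
no nontrivial balanced subspace. This is a finite condition on the weighted
graph. We prove that an irreducible network is Morse--Smale for almost every
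law (Theorem~\ref{thm:main}). The statement holds for the flow, and for the map
at any prescribed interaction strength in the invertibility interval of
\cite{BDO}.

Every connected graph is irreducible for all weights outside finitely many
hyperplanes. It follows that a single law, as close to the sine as one wishes,
makes almost every weighting of every connected graph structurally stable
(Corollary~\ref{cor:universal}). With unit weights, the proportion of
irreducible graphs tends to one as the number of vertices grows
(Theorem~\ref{thm:random}).

The hypothesis cannot be dropped, even near the sine. We prove that almost
every unit-weight tree fails to be Morse--Smale for all laws in a fixed
neighbourhood of the sine (Theorem~\ref{thm:trees}). Thus the failure
discovered in \cite{BDO} is the rule among large trees, and no small change of
the law repairs it. We do not settle generic weights for the exact sine law.

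The reduction of transversality to a Melnikov functional by Sard's theorem is
classical \cite{AR,Palmer}; it is used in the same way for parabolic equations
in \cite{BP,JR}. Bounding coincidences by a dimension count is in the spirit of
\cite{Takens,Joly}. Balanced subspaces are a variant of the synchrony and
anti-synchrony subspaces of \cite{GS,NSS}, and symmetry is a known obstruction
to transversality \cite{Field}. The new steps are the two arguments that
exclude cancellation, one for maps and one for flows, and the results on
typical graphs and trees.

Section~\ref{sec:setting} introduces the model and balanced subspaces, and
Section~\ref{sec:typical} derives the Melnikov condition.
Section~\ref{sec:main} proves the criterion. Section~\ref{sec:networks} applies
it to networks and treats trees, and Section~\ref{sec:conclusions} lists what
remains open.

\section{The reduced dynamics and balanced subspaces}
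\label{sec:setting}

A \emph{network} is a connected simple graph on $N+1\ge2$ vertices, with edge
set $\E$ and weights $a_e>0$. A \emph{law} is a smooth odd function $g$ on
$\T=\R/2\pi\Z$. We study
\[
 \theta_i\longmapsto\theta_i+h\sum_{j\sim i}a_{\{i,j\}}\,g(\theta_i-\theta_j)
 \qquad\text{and}\qquad
 \dot\theta_i=\sum_{j\sim i}a_{\{i,j\}}\,g(\theta_i-\theta_j).
\]
Let $H\subset\R^{N+1}$ be the hyperplane of vectors with zero sum. Removing the
common phase gives the $N$-torus $M=H/\Gamma$, where $\Gamma$ is the orthogonal
projection of $2\pi\Z^{N+1}$. Orient each edge $e=\{i,j\}$ and put
$b_e=\mathrm e_i-\mathrm e_j$. The vectors $b_e$ span $H$, and the differences
$z_e=b_e\cdot\theta\in\T$ determine the point $\theta\in M$. Note that
$b_e\cdot b_e=2$, while for $e\ne f$ the product $b_e\cdot b_f$ is $\pm1$ if
the edges share a vertex and $0$ otherwise.

For any odd function $\phi$, put
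\[
 X_\phi(\theta)=\sum_{e\in\E}a_e\,\phi(b_e\cdot\theta)\,b_e,
 \qquad L=\sum_{e\in\E}a_eb_eb_e^T .
\]
The Laplacian $L$ is positive definite on $H$. The reduced \emph{map} and
\emph{flow} are
\[
 F(\theta)=\theta+hX_g(\theta),\qquad \dot\theta=X_g(\theta).
\]
We have $X_g=-\nabla V$ with $V=-\sum_ea_e\int_0^{z_e}g$, and
$DX_g=\sum_ea_eg'(z_e)b_eb_e^T$. We call $h>0$ \emph{admissible} if
$h\|g'\|_\infty\lambda_{\max}(L)<1$. Fixed points of $F$ are also called
equilibria.

The following facts are classical for the flow. For the map, see
\cite[Sections 3 and 4]{BDO} and \cite{Palmer}; backward convergence follows
from the same descent inequality as forward convergence.

\begin{proposition}[Gradient structure]
\label{prop:known}
Let $h$ be admissible. Then $F$ is a diffeomorphism, and the following hold for
the map and for the flow.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The equilibria are the critical points of $V$, and $V$ decreases strictly
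along all other orbits. A non-degenerate critical point is hyperbolic, with
unstable dimension equal to its Morse index.
\item If $V$ is Morse, then the nonwandering set is the finite set of
equilibria, and every orbit converges in both time directions. The system is
then Morse--Smale exactly when all stable and unstable manifolds intersect
transversely.
\item Let an orbit join hyperbolic equilibria $p$ and $q$. A vector $\eta_0$ is
orthogonal to $T_{\theta_0}W^u(p)+T_{\theta_0}W^s(q)$ if and only if the
corresponding solution of
\begin{equation}
\label{eq:adjoint}
 \eta_n=DF(\theta_n)\eta_{n+1},\qquad\text{respectively}\qquad
 \dot\eta=-DX_g(\theta)\eta,
\end{equation}
tends to zero in both time directions. The decay is then exponential.
\end{enumerate}
\end{proposition}

We also use that Morse--Smale systems form a $C^1$-open set \cite{Palis} and
are structurally stable \cite{PS}.

A linear subspace $Y\subset H$ is \emph{balanced} if $X_\phi(Y)\subset Y$ for
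every odd function $\phi:\R\to\R$. The network is \emph{irreducible} if its
only balanced subspaces are $\{0\}$ and $H$.

Given any subspace $Y$, call an edge \emph{idle} if $b_e\perp Y$. Divide the
other edges into \emph{classes} according to the restriction of $b_e$ to $Y$,
taken up to sign. In a class $C$, choose signs $\sigma_e$ so that all
$\sigma_eb_e$ restrict to the same linear form $\ell_C$, and put
$\beta_C=\sum_{e\in C}\sigma_ea_eb_e$.

\begin{lemma}[Balanced subspaces]
\label{lem:balanced}
The subspace $Y$ is balanced if and only if $\beta_C\in Y$ for every class $C$.
In that case $Y$ is cut out in $H$ by equations of the forms $b_e\cdot y=0$ and
$(b_e\pm b_f)\cdot y=0$.
\end{lemma}

\begin{proof}
For $y\in Y$ we have $X_\phi(y)=\sum_C\phi(\ell_C(y))\beta_C$. For generic $y$
the numbers $|\ell_C(y)|$ are distinct and nonzero, so the coefficients can be
prescribed freely. This proves the equivalence. Now let $Y$ be balanced, and
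let $Y'\supset Y$ be defined by all equations of the stated forms that hold on
$Y$. For $y\in Y'$, the vector $Ly$ is a combination of the $\beta_C$. Hence
$LY'\subset Y$, and $Y'=Y$ because $L$ is injective.
\end{proof}

In particular, irreducibility is decided by testing finitely many subspaces.

\section{Typical interaction laws}
\label{sec:typical}

Let $\LL$ be the Banach space of laws $g(s)=\sum_{k\ge1}c_k\sin ks$ with
$\sum_ke^k|c_k|<\infty$. Its elements are real analytic. Let $\LL_m$ be the
span of the first $m$ harmonics. A subset of $\LL$ is \emph{negligible} if it
is covered by countably many Borel sets, each of which meets all translates of
some $\LL_m$ in sets of Lebesgue measure zero. A property holds for
\emph{almost every law} if it holds outside a negligible set. This is a form of
prevalence \cite{HSY}. By Fubini's theorem, a negligible set has probability
zero for the random law
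\begin{equation}
\label{eq:random}
 g(s)=g_0(s)+\varepsilon\sum_{k\ge1}e^{-k^2}\xi_k\sin ks ,
\end{equation}
where $g_0\in\LL$, $\varepsilon>0$, and the $\xi_k$ are independent and uniform
on $[-1,1]$.

In this section and the next, the network and $h$ are fixed. Statements about
the map refer to the open set of laws for which $h$ is admissible. We often use
Hermite interpolation: finite jets at finitely many points of $\T$, if
compatible with oddness, are realised by an odd trigonometric polynomial.

\begin{lemma}[Parametric transversality]
\label{lem:sard}
Let $\Phi(x,g)$ be a smooth map from an open subset of $\R^d\times\LL$ to
$\R^k$. For almost every $g$, the derivative $D_x\Phi$ is onto at each zero
$(x,g)$ at which the full derivative $D\Phi$ is onto. In particular, if $k>d$,
then for almost every $g$ there is no such zero.
\end{lemma}

\begin{proof}
Let $\Omega_m$ be the open set where $D\Phi$ maps $\R^d\times\LL_m$ onto
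$\R^k$. These sets cover all points where $D\Phi$ is onto. The zeros in
$\Omega_m$ at which $D_x\Phi$ is not onto form a countable union of closed sets
bounded in $x$. Their projections to $\LL$ are closed. By the
finite-dimensional parametric transversality theorem \cite{AR}, these
projections are null in each translate of $\LL_m$.
\end{proof}

\begin{lemma}[Morse potentials]
\label{lem:morse}
On any network, $V$ is Morse for almost every law.
\end{lemma}

\begin{proof}
Let $\theta\in H$ be a degenerate critical point for $g$. Let $\mathcal A$ be
the largest affine subspace through $\theta$ that preserves all relations
$z_e=\pm z_f\pmod{2\pi}$ holding at $\theta$, with $e=f$ allowed. Only
countably many such subspaces occur. Let $Y$ be the direction of $\mathcal A$,
and $P$ the orthogonal projection onto $Y$.

On $H$, the polynomial $t\mapsto\det(DX_g(\theta)+tL)$ has degree $N$. It
vanishes at $0$, say to order $j+1$. Hence $(\theta,g)$ is a zero of
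\[
 \Phi:\mathcal A\times\LL\to Y\times\R,\qquad
 \Phi(\vartheta,g)=\Bigl(PX_g(\vartheta),\
 \partial_t^{\,j}\det\bigl(DX_g(\vartheta)+tL\bigr)\big|_{t=0}\Bigr).
\]
For $y\in Y$ there is $\phi\in\LL$ with $\phi(z_e)=b_e\cdot y$ for all $e$.
This variation changes the first component by $PLy$, and $PL$ maps $Y$ onto
$Y$. A variation with $\phi(z_e)=0$ and $\phi'(z_e)=1$ for all $e$ fixes the
first component and changes the second at a nonzero rate. Thus $D\Phi$ is onto.
The target has dimension $\dim\mathcal A+1$, so Lemma~\ref{lem:sard} applies.
\end{proof}

\begin{lemma}[Melnikov condition]
\label{lem:melnikov}
For almost every law, each non-transverse orbit joining hyperbolic equilibria
carries a nonzero exponentially decaying solution of \eqref{eq:adjoint} such
that
\begin{equation}
\label{eq:melnikov}
 \sum_{n\in\Z}\eta_{n+1}\cdot X_\phi(\theta_n)=0,
 \qquad\text{respectively}\qquad
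 \int_\R\eta\cdot X_\phi(\theta)\,dt=0,
\end{equation}
for every bounded odd Borel function $\phi$ on $\T$.
\end{lemma}

\begin{proof}
We treat the map; for the flow, sums become integrals. Local stable and
unstable manifolds depend smoothly on $g$, and so do the half-orbits in them,
viewed as bounded sequences \cite{Irwin}. By separability, countably many
smooth parametrisations $\gamma^u(\xi,g)$ and $\gamma^s(\zeta,g)$ describe the
lifts to $H$ of all these local manifolds, for all $g$. Every connecting orbit
then gives a zero of one of the countably many maps
\[
 \Phi(\xi,\zeta,g)=F^k(\gamma^u(\xi,g))-\gamma^s(\zeta,g),\qquad k\ge0 .
\]
The orbit is transverse exactly when $D_{(\xi,\zeta)}\Phi$ is onto. By
Lemma~\ref{lem:sard}, for almost every $g$ a non-transverse orbit admits a
vector $\eta_0\ne0$ orthogonal to the image of the full derivative. Here we put
$\theta_0=\gamma^s(\zeta,g)$. By Proposition~\ref{prop:known}(iii), the adjoint
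solution $\eta_n$ decays exponentially.

Differentiate the orbits of the two terms of $\Phi$ in a direction
$\phi\in\LL$. This gives two solutions $x^u$ and $x^s$ of
$x_{n+1}=DF(\theta_n)x_n+hX_\phi(\theta_n)$, bounded for $n\le0$ and for
$n\ge0$ respectively. Both satisfy
$\eta_{n+1}\cdot x_{n+1}-\eta_n\cdot x_n=h\,\eta_{n+1}\cdot X_\phi(\theta_n)$.
Summing, we obtain
\[
 0=\eta_0\cdot(x^u_0-x^s_0)=h\sum_n\eta_{n+1}\cdot X_\phi(\theta_n).
\]
The last sum is the integral of $\phi$ against a finite signed measure on $\T$.
All sine coefficients of this measure vanish, so it is even. It therefore
annihilates every bounded odd Borel function.
\end{proof}

\section{A criterion for generic Morse--Smale dynamics}
\label{sec:main}

\begin{theorem}[Generic Morse--Smale dynamics]
\label{thm:main}
Let the network be irreducible.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Fix $h>0$. For almost every law for which $h$ is admissible, the map $F$
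is a Morse--Smale diffeomorphism.
\item For almost every law, the flow is Morse--Smale.
\end{enumerate}
In each case the Morse--Smale laws form a $C^1$-open and $C^\infty$-dense
subset of the smooth laws under consideration, and the corresponding systems
are structurally stable.
\end{theorem}

We must show that \eqref{eq:melnikov} forces $\eta=0$. The \emph{level} of
$z\in\T$ is its distance $|z|\in[0,\pi]$ from $0$. An odd function cannot act
independently on two phase differences of the same level, and this is the
source of cancellation. For the map, we show that late levels are attained only
once. For the flow, a level is typically attained many times, and we separate
the passages by their speeds.

\subsection{Discrete time}

Let $(\theta_n)_{n\in\Z}$ be an orbit of $F$, and write
$z_{e,n}=b_e\cdot\theta_n$. A \emph{coincidence} is an identity
$z_{e,n}=\sigma z_{f,k}$ in $\T$, with $\sigma=\pm1$. Given $x_0\in H$ and an
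arbitrary odd function $\psi$ on $\T$, define $(x_n)_{n\in\Z}$ by
\begin{equation}
\label{eq:variation}
 x_{n+1}-x_n=X_\psi(\theta_n).
\end{equation}
To the coincidence we attach the linear functional
$(x_0,\psi)\mapsto b_e\cdot x_n-\sigma b_f\cdot x_k$. For $u\in(0,\pi)$, let
$\chi_u$ be the odd function equal to $\pm1$ at $\pm u$ and to zero elsewhere.

\begin{lemma}[Rank of the coincidences]
\label{lem:rank}
For almost every law and every orbit of $F$, the functionals attached to the
coincidences span a space of dimension at most $N$.
\end{lemma}

\begin{proof}
Suppose that $N+1$ of them are independent. They involve only times in some
interval $[-m,m]$. Let $u_1,\ldots,u_r$ be the distinct levels in $(0,\pi)$
attained at these times. For $|n|\le m$, the vector $x_n$ is a linear function
$\Theta_n(x_0,y)$ of $x_0$ and $y=(\psi(u_1),\ldots,\psi(u_r))$. The maps
$\Theta_n$ are determined by the numbers $\chi_{u_j}(z_{e,k})\in\{0,\pm1\}$, so
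they belong to a countable family.

Lift the orbit to $H$. It solves \eqref{eq:variation} with $\psi=hg$. Thus
$\theta_n=\Theta_n(\theta_0,y^*)$, where $y^*_j=hg(u_j)$. The chosen
coincidences say that $N+1$ independent linear forms take values in $2\pi\Z$ at
$(\theta_0,y^*)$. This point therefore lies in one of countably many affine
subspaces $\mathcal A\subset H\times\R^r$ of dimension $r-1$.

For each $j$, choose a form $U_j=\pm b_e\cdot\Theta_n$ with
$U_j(\theta_0,y^*)=u_j\pmod{2\pi}$. The map
\[
 \Phi:\mathcal A\times\LL\to\R^r,\qquad
 \Phi(x_0,y,g)=\bigl(hg(U_j(x_0,y))-y_j\bigr)_{j=1}^r,
\]
vanishes at $(\theta_0,y^*,g)$. Its derivative in $g$ is onto there, because
the $u_j$ are distinct points of $(0,\pi)$. Since $r>\dim\mathcal A$,
Lemma~\ref{lem:sard} confines $g$ to a negligible set.
\end{proof}

\begin{lemma}[Separation of late levels]
\label{lem:separation}
Let the network be irreducible. Let a nonconstant orbit join two equilibria and
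satisfy the conclusion of Lemma~\ref{lem:rank}. Then, for all large $n$ and
every edge $e$, the level of $z_{e,n}$ lies in $(0,\pi)$ and differs from the
level of every $z_{f,k}$ with $(f,k)\ne(e,n)$.
\end{lemma}

\begin{proof}
The functionals have a finite basis, and each basis element involves finitely
many values of $\psi$. So there is a finite set $\mathcal F\subset[0,\pi]$ such
that all of them vanish at $(0,\chi_u)$ when $u\notin\mathcal F$. Enlarge
$\mathcal F$ to contain $0$, $\pi$ and the levels of all edges at the two
limiting equilibria. For $u\notin\mathcal F$, put
$\beta_{u,n}=X_{\chi_u}(\theta_n)$, and let $x^u$ solve \eqref{eq:variation}
with $x_0=0$ and $\psi=\chi_u$. Then
\begin{equation}
\label{eq:preserved}
 z_{e,n}=\sigma z_{f,k}\quad\Longrightarrow\quad
 b_e\cdot x^u_n=\sigma\,b_f\cdot x^u_k .
\end{equation}

We first note that, when $|n|$ is large,
\begin{equation}
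\label{eq:nonzero}
 \beta_{u,n}\ne0\quad\text{for every level }u\notin\mathcal F
 \text{ attained at time }n .
\end{equation}
Indeed, write $\theta_n=q+d_n$, where $q$ is the nearby limiting equilibrium
and $d_n$ is small. For the edges at level $u$, put
$\sigma_e=\chi_u(z_{e,n})$. The points $\sigma_eb_e\cdot q\in\T$ are all close
to $u$ and belong to a fixed finite set, so they coincide. The small numbers
$\sigma_eb_e\cdot d_n$ therefore have a common value, which is nonzero because
$u\notin\mathcal F$. Hence $\beta_{u,n}\cdot d_n\ne0$.

Call a level \emph{fresh} at time $n\ge0$ if it lies outside $\mathcal F$, is
attained at time $n$, and is not attained at the times $0,\ldots,n-1$. Let
$Z_n$ be the span of the $\beta_{u,n}$ with $u$ fresh at time $n$. Let $Y_n$
consist of the $y\in H$ such that
\[
 b_e\cdot y=0\ \text{ if }|z_{e,n}|\text{ is not fresh at time }n,\qquad
 b_e\cdot y=\sigma b_f\cdot y\ \text{ if }z_{e,n}=\sigma z_{f,n}.
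\]
Grouping the edges by level gives
\begin{equation}
\label{eq:YZ}
 X_\phi(Y_n)\subset Z_n\quad\text{for every odd }\phi:\R\to\R;
 \qquad\text{in particular, }LY_n\subset Z_n .
\end{equation}

We claim that $Z_n\subset Y_{n+1}$ for large $n$. If $u$ is fresh at time $n$,
then $x^u_k=0$ for $0\le k\le n$, and $x^u_{n+1}=\beta_{u,n}$. By
\eqref{eq:preserved}, this vector satisfies the second group of equations of
$Y_{n+1}$. For large $n$, no element of the finite set $\mathcal F$ makes its
first appearance at time $n+1$. A level attained at time $n+1$ but not fresh
has then been attained at some time in $[0,n]$. So \eqref{eq:preserved} gives
the first group of equations as well.

Since $L$ is injective, $\dim Y_n\le\dim Z_n\le\dim Y_{n+1}$ for large $n$. The
dimensions stabilise, and from then on $LY_n=Z_n=Y_{n+1}$. Only finitely many
subspaces can occur as $Y_n$, so one of them is invariant under a positive
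power of $L$. A positive definite symmetric operator has the same invariant
subspaces as its powers. Consequently $Y_n=Z_n=Y$ for all large $n$, with $Y$
independent of $n$.

By \eqref{eq:YZ}, $Y$ is balanced. The forward orbit is infinite, so fresh
levels occur at arbitrarily late times, and $Y\ne\{0\}$ by \eqref{eq:nonzero}.
Irreducibility gives $Y=H$. By the definition of $Y_n$, at each late time all
edges have fresh and pairwise distinct levels. Each of these levels is thus
attained exactly once at nonnegative times.

Finally, suppose that such a level $u=|z_{e,n}|$ is also attained at a negative
time, and let $k<0$ be the latest one. Then $x^u_n=0$ and $x^u_k=-\beta_{u,k}$.
By \eqref{eq:preserved}, $\beta_{u,k}$ is orthogonal to every $b_f$ with
$|z_{f,k}|=u$. It is a combination of these vectors, so it vanishes. By
\eqref{eq:nonzero}, $|k|$ is bounded independently of $u$. This leaves finitely
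many possible $u$, and hence finitely many $n$.
\end{proof}

\subsection{Continuous time}

For almost every law, an identity along a solution cannot depend on a
cancellation between values of $g'$ at different points. The next lemma makes
this precise. Vector fields act on functions as derivations.

\begin{lemma}[Splitting of identities]
\label{lem:split}
Fix rational vector fields $W_0,\ldots,W_r$, linear forms
$\ell_1,\ldots,\ell_r$ and a rational function $R$ on $\R^d$. For almost every
law the following holds. Let $w(s)$ be a solution of
\begin{equation}
\label{eq:general}
 w'=W_0(w)+\sum_{j=1}^rg'(\ell_j(w))\,W_j(w)
\end{equation}
on an interval, avoiding all poles, with $R(w(s))\equiv0$. Suppose that
$u(s)=\ell_i(w(s))$ is not constant, and let
$J=\{j:\ell_j(w(s))\equiv\pm u(s)\pmod{2\pi}\}$. Then
\[
 \sum_{j\in J}(W_jR)(w(s))\equiv0 .
\]
\end{lemma}

\begin{proof}
Denote the last sum by $\kappa(s)$, and suppose that $\kappa\not\equiv0$. The
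solution is analytic. We can therefore choose $s_0$ at which $\kappa\ne0$,
$u'\ne0$, $u\notin\pi\Z$, and $\ell_j(w)\ne\pm u\pmod{2\pi}$ for all
$j\notin J$.

Let $\mathcal X_g$ be the vector field in \eqref{eq:general}. The functions
$\Phi_k(w,g)=(\mathcal X_g^kR)(w)$ all vanish at $(w(s_0),g)$. By induction,
for $k\ge2$,
\[
 \Phi_k=\sum_jg^{(k)}(\ell_j)\,(\mathcal X_g\ell_j)^{k-1}\,W_jR+\cdots,
\]
where the omitted terms involve only derivatives of $g$ of order less than $k$
at the points $\ell_j(w)$.

For $2\le k\le d+2$, choose $\phi_k\in\LL$ with $\phi_k^{(k)}(u(s_0))=1$.
Require its other derivatives up to order $d+2$ to vanish at $u(s_0)$, and its
whole jet of that order to vanish at $\ell_j(w(s_0))$ for $j\notin J$. Oddness
gives $\phi_k^{(k)}(\sigma u(s_0))=\sigma^{k-1}$ for $\sigma=\pm1$. Hence the
derivative of $\Phi_l$ in the direction $\phi_k$ is zero for $l<k$, and equals
$u'(s_0)^{k-1}\kappa(s_0)\ne0$ for $l=k$. The map
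$(\Phi_2,\ldots,\Phi_{d+2})$ thus has surjective derivative at this zero. It
has $d+1$ components, so Lemma~\ref{lem:sard} confines $g$ to a negligible set.
\end{proof}

\begin{lemma}[No cancellation for the flow]
\label{lem:flow}
Let the network be irreducible. For almost every law, and along every
nonconstant orbit of the flow joining two equilibria, the only exponentially
decaying adjoint solution satisfying \eqref{eq:melnikov} is $\eta=0$.
\end{lemma}

\begin{proof}
Put $v=\dot\theta$, $v_e=b_e\cdot v$ and $\eta_e=b_e\cdot\eta$. The functions
$\theta,v,\eta$ are analytic and satisfy
\begin{equation}
\label{eq:extended}
 \dot\theta=v,\qquad \dot v=\sum_fg'(z_f)\,a_fv_f\,b_f,\qquad
 \dot\eta=-\sum_fg'(z_f)\,a_f\eta_f\,b_f .
\end{equation}
This system has the form \eqref{eq:general}. We apply Lemma~\ref{lem:split} to
systems and functions $R$ built from \eqref{eq:extended}. They range over a
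countable family that depends only on the network, so one negligible set
suffices.

\medskip\noindent
\emph{Step 1. No $z_e$ is constant, and $z_e\not\equiv\pm z_f$ for $e\ne f$.}
Let $\mathcal R$ be the set of vectors $r$ of the form $b_e$ or $b_e\pm b_f$
with $r\cdot v\equiv0$. Put $Y=H\cap\mathcal R^\perp$. This subspace contains
$v(t)$, so it is nonzero. Group the edges with nonconstant $z_f$ into maximal
blocks $J$ on which $z_f\equiv\sigma_fz_e$, where $e\in J$ is a representative.
Put $\beta_J=\sum_{f\in J}\sigma_fa_fb_f$. Lemma~\ref{lem:split} with
$R=r\cdot v$ gives $v_e\,(r\cdot\beta_J)\equiv0$ for each $r\in\mathcal R$.
Hence $\beta_J\in Y$.

For $y\in Y$, we have $b_f\cdot y=0$ if $z_f$ is constant, and
$b_f\cdot y=\sigma_fb_e\cdot y$ if $f\in J$. So $X_\phi(y)$ is a combination of
the $\beta_J$ for every odd $\phi$, and $Y$ is balanced. Irreducibility gives
$Y=H$, which proves the claim.

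\medskip\noindent
\emph{Step 2. If $z_e(t)\equiv\pm z_{e'}(\rho t+c)$ with $\rho=a_e/a_{e'}$,
then $e=e'$ and $c=0$.}
Put $T(t)=\rho t+c$, $\tilde\theta=\theta\circ T$ and
$\tilde v=d\tilde\theta/dt$. Then $(\theta,v,\tilde\theta,\tilde v)$ solves a
system of the form \eqref{eq:general}, and $R=v_e\mp\tilde v_{e'}$ vanishes
along it. Let $f$ share a vertex with $e$. Suppose that $z_f$ coincides with
none of the functions $\pm z_{f'}\circ T$. By Step~1, the set $J$ associated
with $z_f$ is a singleton. Lemma~\ref{lem:split} then gives
$a_fv_f\,(b_e\cdot b_f)\equiv0$, contrary to Step~1. So
$z_f\equiv\pm z_{f'}\circ T$ for some edge $f'$.

Repeat the argument with the same $T$. Since the graph is connected, every edge
$f$ has such a partner $f'$. By Step~1, distinct edges have distinct partners.
The vectors $(z_f(t))_f$ and $(z_f(T(t)))_f$ therefore differ by a fixed signed
permutation. If $k$ is its order, then $\theta\circ T^k=\theta$ in $M$. As $V$
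decreases strictly along the orbit, $T^k$ is the identity. Since $T$ is
increasing, $T$ is the identity. Step~1 now gives $e=e'$.

\medskip\noindent
\emph{Step 3. Separation by speed.}
Suppose that $\eta\ne0$, and choose $e$ with $\eta_e\not\equiv0$. Choose an
open interval $I\subset(0,\pi)$ of levels attained by $z_e$, whose closure
contains no level of the limiting equilibria. The times at which some $z_f$ has
its level in $\bar I$ form a compact set. After shrinking $I$, we may assume
that $v_f\ne0$ whenever $|z_f|\in I$. For $s\in I$, the solutions
$(f,\sigma,t)$ of $\sigma z_f(t)=s\pmod{2\pi}$ then form finitely many analytic
branches $(e_i,\sigma_i,t_i(s))$. Put
\[
 \nu_i=\sigma_iv_{e_i}(t_i)=1/t_i',\qquad
 \mu_i=\sigma_i\eta_{e_i}(t_i),\qquad
 \epsilon_i=\operatorname{sign}\nu_i,
\]
and define
\[
 R_m=\sum_i\epsilon_i\,\mu_i\Bigl(\frac{a_{e_i}}{\nu_i}\Bigr)^{m+1},
 \qquad m\ge0 .
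\]
For $\phi$ supported in $I\cup(-I)$, the integral in \eqref{eq:melnikov} equals
$\int_I\phi(s)R_0(s)\,ds$. Hence $R_0\equiv0$.

Let $w(s)$ collect the vectors $(\theta,v,\eta)(t_i(s))$ over all branches. It
solves a system of the form \eqref{eq:general}, whose $i$th block is
\eqref{eq:extended} divided by $\nu_i$. Each $R_m$ is a rational function of
$w$. By Step~1, the arguments of $g'$ that are identically $\pm s$ are exactly
the $z_{e_i}(t_i(s))$. Let $W$ be the sum of the corresponding vector fields.
Since $b_{e_i}\cdot b_{e_i}=2$,
\[
 W\nu_i=2a_{e_i},\qquad W\mu_i=-2a_{e_i}\mu_i/\nu_i,\qquad
 WR_m=-2(m+2)R_{m+1}.
\]
Lemma~\ref{lem:split} and induction give $R_m\equiv0$ for every $m$.

Take a branch $i$ with $e_i=e$, so that $\mu_i\not\equiv0$. Suppose that the
function $a_{e_i}/\nu_i$ differs from all the other functions $a_{e_j}/\nu_j$.
Outside a discrete set of $s$, its value then differs from theirs, and the
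Vandermonde system $R_m=0$ gives $\mu_i=0$. This is impossible. Hence
$a_{e_i}t_i'\equiv a_{e_j}t_j'$ for some $j\ne i$. Thus $t_j=\rho t_i+c$ with
$\rho=a_{e_i}/a_{e_j}$, and by analyticity
$z_{e_i}(t)\equiv\pm z_{e_j}(\rho t+c)$ on $\R$. Step~2 gives $e_i=e_j$ and
$t_i=t_j$. The two branches coincide, a contradiction.
\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Discard the negligible sets of the preceding lemmas. The potential is then
Morse, and by Proposition~\ref{prop:known} only the transversality of
nonconstant orbits remains to be checked. A non-transverse orbit would carry a
nonzero adjoint solution satisfying \eqref{eq:melnikov}. For the flow this
contradicts Lemma~\ref{lem:flow}.

For the map, fix a large $n$ and take $\phi=\chi_u$ with $u=|z_{e,n}|$. By
Lemma~\ref{lem:separation}, equation \eqref{eq:melnikov} reduces to
$a_e\,b_e\cdot\eta_{n+1}=0$. This holds for every edge, so $\eta_{n+1}=0$.
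Hence $\eta=0$, again a contradiction.

Every smooth law is a $C^\infty$ limit of trigonometric polynomials $g_0$.
Applying (i) and (ii) to \eqref{eq:random} with small $\varepsilon$ proves
density. Openness and structural stability follow from \cite{Palis,PS}.
\end{proof}

By openness, the approximating Morse--Smale laws may be taken to be
trigonometric polynomials.

\section{Network geometry and structural stability}
\label{sec:networks}

We now show that irreducibility is typical, both among the weights on a given
graph and among graphs with unit weights. We then turn to trees, where it is
not.

\subsection{Generic weights}

\begin{proposition}[Non-resonant weights]
\label{prop:weights}
Suppose that $\sum_ek_ea_e\ne0$ for every nonzero integer vector $(k_e)$ with
$|k_e|\le3$. Then the network is irreducible.
\end{proposition}

\begin{proof}
Let $Y\ne\{0\}$ be balanced. Suppose that a class $C$ contains distinct edges
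$e$ and $f$. Then $r=\sigma_eb_e-\sigma_fb_f$ is orthogonal to $Y$, so
$r\cdot\beta_C=0$. This is an integer relation among the weights, with
coefficients at most $3$ in absolute value. The coefficient of $a_e$ is at
least $1$, which is excluded. All classes are therefore singletons, and
$b_e\in Y$ for every edge that is not idle. Such an edge cannot share a vertex
with an idle edge. By connectedness no edge is idle, and $Y=H$.
\end{proof}

\begin{corollary}[One law for all graphs]
\label{cor:universal}
Almost surely, the law \eqref{eq:random} has the following properties for all
connected graphs simultaneously.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The flow is Morse--Smale for an open dense set of weights of full
Lebesgue measure. The map is Morse--Smale for an open dense set of full measure
among the pairs $(a,h)$ with $h$ admissible.
\item If the graph is irreducible with unit weights, then its flow is
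Morse--Smale, and so is its map for almost every admissible $h$.
\end{enumerate}
In particular, such laws exist in every $C^\infty$ neighbourhood of the sine.
\end{corollary}

\begin{proof}
For a fixed graph, the Morse--Smale triples $(g,a,h)$ form an open set, which
is therefore measurable. Combine Theorem~\ref{thm:main},
Proposition~\ref{prop:weights} and Fubini's theorem. There are only countably
many graphs.
\end{proof}

\subsection{Graphs with unit weights}

\begin{theorem}[Almost all graphs]
\label{thm:random}
A uniformly random graph on $n$ labelled vertices, with unit weights, is
connected and irreducible with probability tending to one.
Theorem~\ref{thm:main} therefore applies to almost all graphs.
\end{theorem}

\begin{proof}
Connectedness is classical. Call a vector \emph{short} if it has the form
$\mathrm e_i-\mathrm e_j+\mathrm e_k-\mathrm e_l$, with repeated indices
allowed. By Lemma~\ref{lem:balanced}, it suffices to take a union bound over
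the subspaces $Y\ne\{0\},H$ whose orthogonal complement $Y^\perp$ in $H$ is
spanned by short vectors.

Fix such a $Y$, and let $x_i$ be the orthogonal projection of $\mathrm e_i$
onto $Y$. Vertices with equal $x_i$ form a \emph{cluster}. Let $m\ge2$ be the
number of clusters and $d=\dim Y^\perp$. There are at most $n^{4d}$ subspaces
with given $d$. There are at most $m^{4m}$ with a given partition into $m$
clusters, since $Y^\perp$ is spanned by differences within clusters and by
short vectors on cluster representatives. For $\xi\ne0$, let $\beta_\xi$ be the
sum of $\mathrm e_i-\mathrm e_j$ over the edges with $x_i-x_j=\xi$. If $Y$ is
balanced, then $r\cdot\beta_\xi=0$ for all $\xi$ and all $r\in Y^\perp$.

Suppose that $r_1,\ldots,r_k\in Y^\perp$, and that the support of each $r_j$
contains a \emph{pivot} $i_j$ outside the earlier supports. Let $U$ be a set of
vertices disjoint from all the supports. Condition on all pairs of vertices
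except those joining a pivot to $U$. At step $j$, reveal the edges from $i_j$
to $U$. This determines the numbers $r_j\cdot\beta_\xi$, and different pairs
$\pm\xi$ use disjoint sets of the new edges. The conditional probability that
these numbers all vanish is at most
\begin{enumerate}[label=\textup{(\alph*)}]
\item $2^{-(\mu-1)/2}$, if $U$ meets $\mu$ clusters, because at least
$(\mu-1)/2$ nonzero pairs $\pm\xi$ are then involved;
\item $\min\{1/2,|U|^{-1/2}\}$, if $U$ lies in one cluster not containing
$i_j$, by the bound on binomial probabilities.
\end{enumerate}

\emph{Case $m>n/4$.} The supports of the short vectors in $Y^\perp$ cover at
least $d$ vertices. We can therefore choose $k=\lceil d/32\rceil$ of them
greedily, with pivots. The complement $U$ of their supports meets at least
$n/8-4$ clusters. By (a), these subspaces contribute at most
$\sum_{d\ge1}n^{4d}2^{-d(n/8-5)/64}=o(1)$.

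\emph{Case $64\le m\le n/4$.} Let $U$ contain one vertex of each cluster.
Differences within clusters among the remaining vertices supply at least
$n-2m\ge n/2$ vectors with pivots. By (a), the contribution for each $m$ is at
most $m^{n+4m}2^{-(m-1)n/4}\le(m^22^{-(m-1)/4})^n\le2^{-n}$.

\emph{Case $m<64$.} Let the largest cluster have $n-t\ge n/64$ vertices. There
are $O\bigl(\binom nt64^t\bigr)$ subspaces with given $t$. Fix $\delta>0$ so
small that $\sum_{t<\delta n}\binom nt64^t\le2^{n/2}$ for large $n$. If
$t<\delta n$, take for $U$ one vertex outside the largest cluster, and use the
$n-t-1$ differences within that cluster. By (b), the probability is at most
$2^{-(n-t-1)}$. If $t\ge\delta n$, take the largest cluster for $U$, and use at
least $t-64$ differences within the other clusters. By (b), the probability is
at most $(n/64)^{-(t-64)/2}$. Both contributions are $o(1)$.
\end{proof}

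\subsection{Almost all trees have non-transverse intersections}

A tree has a rooted tree $T_0$ as a \emph{limb} if it is obtained by
identifying the root of $T_0$ with a vertex of another tree. Schwenk
\cite{Schwenk} proved that, for any fixed $T_0$, the proportion of unlabelled
trees on $n$ vertices with this limb tends to one.

\begin{theorem}[A robust obstruction on trees]
\label{thm:trees}
There are a rooted tree $T_0$ and a $C^1$ neighbourhood $\mathcal U$ of the
sine with the following property. For every unit-weight tree with limb $T_0$
and every law $g\in\mathcal U$, the flow is not Morse--Smale, and neither is
the map for any admissible $h$. In particular, this holds for almost all trees.
\end{theorem}

We show that transversality forbids two twin leaves to slip by a full turn
relative to their neighbour, and then construct a limb that forces such a slip.
Every law $C^1$-close to the sine satisfies
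\begin{equation}
\label{eq:shape}
 g>0\ \text{ on }(0,\pi),\qquad g'(0)>0>g'(\pi).
\end{equation}
On a tree the $z_e$ are global coordinates. Under \eqref{eq:shape}, the
equilibria are the points of $\{0,\pi\}^\E$. With unit weights, an equilibrium
with $j$ zero coordinates is non-degenerate of index $j$. Its potential is
$\min V+j\Delta$, where $\Delta=\int_0^\pi g>0$.

\begin{lemma}[No slipping]
\label{lem:slip}
Assume \eqref{eq:shape}. In a unit-weight tree, let the leaves $1$ and $2$ be
attached to the same vertex $o$. On the invariant subtorus
$\Sigma=\{\theta_1=\theta_2\}$, put $z=\theta_1-\theta_o$ and lift $z$ to $\R$.
Suppose that the flow, or the map with $h$ admissible, is Morse--Smale. If $z$
tends to an odd multiple of $\pi$ in backward time along an orbit in $\Sigma$,
then it has the same limit in forward time.
\end{lemma}

\begin{proof}
Work in the covering of $\Sigma$ on which $z$ is real. Call an equilibrium
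\emph{locked} if $z$ is an odd multiple of $\pi$ there. Along $\Sigma$, the
vector $\mathrm e_1-\mathrm e_2$ is an eigenvector of $DX_g$ with eigenvalue
$g'(z)$. It gives adjoint solutions $\kappa\,(\mathrm e_1-\mathrm e_2)$, where
$\dot\kappa=-g'(z)\kappa$, respectively $\kappa_n=(1+hg'(z_n))\kappa_{n+1}$.
Along an orbit from a locked equilibrium to an unlocked one, $\kappa$ decays in
both directions by \eqref{eq:shape}. This contradicts transversality. So every
orbit in $\Sigma$ that leaves a locked equilibrium ends at a locked one.

Let $\omega(x)$ be the forward limit of $z$ along the orbit of $x$. Let $q$ be
locked, and let $W$ be its unstable manifold within $\Sigma$. We prove by
induction on $V(q)$ that $\omega=z(q)$ on $W$ and on a neighbourhood of $q$.
Points of $W\setminus\{q\}$ converge to locked equilibria of lower potential.
By the induction hypothesis, $\omega$ is constant near each such point.

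If $\dim W\le1$, then $V\le\min V+\Delta$ on the connected set $W$. On the
other hand, $V\ge\min V+2\Delta$ wherever $z\in2\pi\Z$. Thus $z$ avoids
$2\pi\Z$ on $W$, and $\omega=z(q)$ there. If $\dim W\ge2$, then
$W\setminus\{q\}$ is connected, so $\omega$ is constant on it. Since $g$ is
odd, the reflection $x\mapsto2q-x$ commutes with the dynamics. It preserves $W$
and changes the sign of $\omega-z(q)$. Again $\omega=z(q)$ on $W$.

It follows that $\omega=z(q)$ on a neighbourhood of a compact fundamental
domain of $W\setminus\{q\}$. By hyperbolicity, every point close enough to $q$
either converges to $q$ or visits this neighbourhood. This completes the
induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Take the complete $d$-ary tree of depth six with root $o$, and attach two more
leaves to $o$. Join $o$ to a new vertex $w$, and attach $D$ leaves to $w$. Let
$T_0$ be the result, rooted at $w$. We choose $d$ large, then $\mathcal U$
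small and $D$ large. Since $\lambda_{\max}(L)\ge\deg w>D$, admissibility gives
$h<2/D$. So $hd$ is as small as we wish.

Restrict to the invariant set on which the two added leaves of $o$ have a
common phase $\psi$, and the vertices of depth $j$ in the $d$-ary tree have a
common phase $\vartheta_j$. With real lifts, put $y_j=\vartheta_{j-1}-\vartheta_j$
for $1\le j\le6$, $y_7=0$, and $\zeta=\psi-\vartheta_6$. The variable of
Lemma~\ref{lem:slip} is $z=\zeta-\sum_jy_j$. The equations of motion give
\begin{equation}
\label{eq:limb}
 \dot y_j=d\bigl(g(y_j)-g(y_{j+1})\bigr)+f_j,\qquad
 \dot\zeta=g(z)+g(y_6),
\end{equation}
where $|f_j|\le4\|g\|_\infty\le5$, whatever the rest of the tree does. For the
map, the increments are $h$ times these expressions.

In the fast time $s=d\,t$, the limiting system is
\begin{equation}
\label{eq:limit}
 dy_j/ds=\sin y_j-\sin y_{j+1},\qquad 1\le j\le6 .
\end{equation}
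The cube $[\pi/2,\pi]^6$ is forward invariant for \eqref{eq:limit}. By downward
induction on $j$, every solution in it tends to $(\pi,\ldots,\pi)$. The system
has the symmetry $(s,y_j)\mapsto(-s,\pi-y_j)$. Hence the solution starting at
$y_1=\cdots=y_6=\pi/2$ tends to $(\pi,\ldots,\pi)$ forwards and to $0$
backwards. For $c\in\{0,\pi\}$, let
\[
 Q_c=\{y:|y_j-c|\le2^{-j}/10\ \text{ for }1\le j\le6\}.
\]
The field \eqref{eq:limit} points strictly inwards on each face of $Q_\pi$, and
strictly outwards on each face of $Q_0$. Fix $S$ such that our solution is
interior to $Q_\pi$ at $s=S$ and to $Q_0$ at $s=-S$.

Now start the network with $y_j=\pi/2$, with $\zeta=\zeta_0\in\R$, and with any
fixed phases at the other vertices. For the map, identify the $n$th iterate
with the time $t=nh$. In the fast time, \eqref{eq:limb} differs from
\eqref{eq:limit} by at most $2\|g-\sin\|_\infty+5/d$. The map is an Euler
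scheme for it with step $hd$, explicit forwards and implicit backwards. By
Gronwall's inequality and the strict signs on the faces, the parameters can be
chosen so that, uniformly in $\zeta_0$ and in the rest of the tree,
\[
 y(t)\in Q_\pi\quad(t\ge S/d),\qquad y(t)\in Q_0\quad(t\le-S/d).
\]
The orbit converges to equilibria, so each $y_j$ runs from $0$ to $\pi$.

We next bound the total change of $\zeta$. During the passage between the two
boxes it is at most $1$, since $d$ is large. While $y$ lies in either box,
$\sum_jy_j$ is within $1/10$ of $2\pi\Z$, and so $|\dot\zeta-\sin\zeta|<1/5$.
For $t\ge S/d$, the intervals $[\pi/2,3\pi/2]+2\pi l$ therefore trap $\zeta$ in
forward time. For $t\le-S/d$, the intervals $[-\pi/2,\pi/2]+2\pi l$ trap it in
backward time. The same holds for the map, whose steps are small. Hence $\zeta$
changes by at most $2\pi$ in each tail, and by at most $4\pi+1$ in all. Since
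$\sum_jy_j$ increases by $6\pi$, the forward and backward limits of $z$ differ,
for every $\zeta_0$.

Let $\alpha(\zeta_0)\in\pi\Z$ be the backward limit of $z$, which is also that
of $\zeta$. By backward trapping, each set $\{\zeta_0:\alpha(\zeta_0)=2\pi l\}$
is open. Moreover, $\alpha(\zeta_0+2\pi)=\alpha(\zeta_0)+2\pi$. Since $\R$ is
connected, these disjoint open sets cannot cover it. So $\alpha(\zeta_0)$ is an
odd multiple of $\pi$ for some $\zeta_0$. By Lemma~\ref{lem:slip}, the system
is not Morse--Smale. The last assertion follows from Schwenk's theorem.
\end{proof}

\begin{remark}
On a tree, adding $\pi$ to every edge coordinate replaces $g(s)$ by $g(s+\pi)$.
Theorem~\ref{thm:trees} therefore also holds near the attractive Kuramoto law
$-\sin$. For the sine itself, the map on a tree is not a diffeomorphism when
$h$ is inadmissible \cite[Corollary 5.3]{BDO}. So the sinusoidal map of almost
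every unit-weight tree is Morse--Smale for no $h>0$.
\end{remark}

\section{Conclusions}
\label{sec:conclusions}

Structural stability is the generic behaviour of a reciprocal oscillator
network unless the weighted graph has a nontrivial balanced subspace. A small
change of the one common law is enough to achieve it, in discrete and in
continuous time. This covers every connected graph with generic weights and
almost every graph with unit weights. Almost all unit-weight trees, by
contrast, have non-transverse connections for every nearly sinusoidal law. On
those trees, Corollary~\ref{cor:universal} restores transversality after an
arbitrarily small change of both the weights and the law.

Some questions are left open. Our argument uses infinitely many harmonics, and
it does not show that generic weights suffice for the exact sine law. That form
of the question raised in \cite{BDO} remains unanswered. Irreducibility is also
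not necessary for an individual system to be Morse--Smale, as the unit-weight
paths of \cite{BDO} show. It would be of interest to determine exactly which
reducible networks have a dense set of Morse--Smale laws.

\end{document}
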